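\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Cat}{\mathcal{C}}
\newcommand{\Ch}{\mathfrak{c}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
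\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\mmod}{\operatorname{mod}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SSu}{\operatorname{SS}}
\newcommand{\As}{\operatorname{As}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\dv}{\underline{\dim}\,}

\begin{document}

\title{Saturation and the translation principle for quantized quiver varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove, for an arbitrary quiver, that abelian Beilinson-Bernstein localization on a quantized Nakajima variety is preserved by every dominant integral shift of the parameter. When the moment map is flat we also establish a translation principle at singular parameters. Both follow from a saturation theorem for equivariant $\D$-modules, which we apply further to the $K$-types of Harish-Chandra modules.

\medskip
\noindent\textbf{Keywords.} Quiver variety, Beilinson-Bernstein localization, translation functor, saturation
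\end{abstract}

\section{Introduction}
\subsection{}
Let $Q$ be a quiver, possibly with loops, and let $X$ be a smooth Nakajima variety of $Q$, defined by a chamber $\Ch$ of stability conditions. Each parameter $\lambda$ gives a quantization $\A_\lambda$ of $X$, with algebra of global sections $A_\lambda$. One says that \emph{localization holds at} $\lambda$ if
$$\Gamma:\Coh(\A_\lambda)\to\mmod(A_\lambda)$$
is an equivalence. When $X$ is the cotangent bundle of the flag manifold of $\GL_n$, the $A_\lambda$ are the central reductions of $\operatorname{U}(\gl_n)$, and by \cite{BB81} localization holds at the regular dominant weights. A singular dominant weight is reached from a regular one by a translation functor, \cite{Jan79}. Backelin and Kremnizer, \cite{BK15}, localized at singular weights and described these functors geometrically.

For general $X$ the corresponding picture is the subject of conjectures of Bezrukavnikov and Losev, \cite{BL21}, \cite[\S 1.3]{Los21}. The localization locus has been computed for Hilbert schemes, \cite{GS05, KR08}, and for quivers of finite and affine type $A$, \cite{Los21}; see \cite[\S 1.4]{Los21} for other cases. For an arbitrary quiver, localization is known to hold after a sufficiently large shift, \cite{BPW16}, and McGerty and Nevins gave criteria for derived equivalence and for exactness, \cite{MN14, MN16}.

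\medskip
\noindent
The conjectures predict that the localization locus is stable under \emph{all} dominant shifts, however small. We prove this for every quiver, dimension vector, framing, chamber and complex parameter, Theorem \ref{main}:
$$\text{localization at }\lambda\ \Longrightarrow\ \text{localization at }\lambda+\chi,\quad\text{for all integral }\chi\in\overline{\Ch}.$$

Theorem \ref{translation} treats singular parameters, assuming that the moment map is flat. If $\RE\lambda$ and $\chi$ lie in $\overline{\Ch}$, then translation from $\lambda+\chi$ to $\lambda$ is an exact quotient functor. It sends a simple module to a simple module or to zero, and each simple $A_\lambda$-module comes from exactly one simple $A_{\lambda+\chi}$-module. If $A_\lambda$ has finite global dimension, so has $A_{\lambda+\chi}$.

\subsection{}
The arguments of \cite{BB81} and \cite{BK15} start from the fact that a dominant line bundle on a flag manifold is generated by its global sections. For quivers this fails: a $\chi$-semistable representation can be a common zero of all semi-invariants of weight $\chi$ (Example \ref{skew}). One has to pass to a multiple of $\chi$, as in \cite{BPW16, MN16}.

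Our main point is that the failure disappears on quantization. By Theorem \ref{saturation}, an equivariant $\D$-module on a representation space of $Q$ which is generated by invariants is generated, over the $\chi$-semistable locus, by its semi-invariants of weight $\chi$. For the module of polynomial functions this gives the saturation theorem of Derksen and Weyman, \cite{DW00}, which contains that of Knutson and Tao, \cite{KT99}.

By Gabber's theorem an obstruction would have coisotropic support, and we show that the base locus has no room for such a support (Theorem \ref{classical}). The key step, Proposition \ref{schofield}, is an analogue for preprojective algebras of a theorem of Schofield on general representations, \cite{Sch92}. For a single arbitrary module the corresponding statement holds only after the weight is multiplied; see \cite{CB96} and \cite{Fei23}. The idea of studying the image of a general homomorphism is Schofield's. We combine it with a Lagrangian dimension count of the kind used in \cite{BKT14, AL21}.

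\subsection{}
The saturation theorem also has consequences for Lie algebras. Let $N$ be an irreducible Harish-Chandra module for $U(p,q)$ or $\GL_n(\C)$. Theorem \ref{HC} says that the asymptotic cone of the $K$-types of $N$ is convex, and that adding \emph{any} integral point of this cone to a $K$-type gives a $K$-type. This extends, for these groups, the pencils of $K$-types of Vogan, \cite{Vog81}, from one direction to all possible directions.

\subsection{}
We do not prove the Bezrukavnikov-Losev conjectures in full. They assert in addition that the parameters of infinite global dimension form a union of hyperplanes. By Corollary \ref{finite}, in each closed chamber and each integral coset the set of parameters of finite global dimension is determined by its finitely many minimal elements. It remains to locate these.

\section{Preliminaries}
This section sets up our conventions on quivers and stability.

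\subsection{Notations}
The ground field is $\C$, and $\mmod(A)$ is the category of finitely generated left $A$-modules. Let $I$ be the vertex set of $Q$ and let $\overline{Q}$ be the double of $Q$, with arrows $a:t(a)\to h(a)$. For $\alpha,\beta\in\Z^I$ put $\alpha\cdot\beta=\sum\alpha_i\beta_i$ and
$$(\alpha,\beta)=2\alpha\cdot\beta-\sum_{a\in\overline{Q}}\alpha_{t(a)}\beta_{h(a)},\quad p(\alpha)=1-\tfrac12(\alpha,\alpha),\quad n(\alpha)=\alpha\cdot\alpha-\tfrac12(\alpha,\alpha).$$
Thus
\begin{equation}\label{n}
n(\alpha+\beta)=n(\alpha)+n(\beta)+2\alpha\cdot\beta-(\alpha,\beta).
\end{equation}

Fix a dimension vector $v$. The space $R$ of representations of $Q$ on $\C^v=\bigoplus\C^{v_i}$ has dimension $n(v)$, and $T^*R$ is the space of representations of $\overline{Q}$. Let $\omega$ be its symplectic form. The group $G=\prod\GL(v_i)$, with Lie algebra $\g$, acts with moment map $\mu(x)=\sum_{a\in Q}[x_a,x_{a^*}]$. It acts on functions by $(gf)(x)=f(g^{-1}x)$.

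We view $\chi\in\Z^I$ as the character $\prod\det^{\chi_i}$ of $G$, and $\lambda\in\C^I$ as the character $\sum\lambda_i\tr$ of $\g$. For a $G$-module $E$, the subspace on which $G$ acts by $\chi$ is written $E^\chi$.

\subsection{Preprojective algebras}
The points of $\mu^{-1}(0)$ are the modules with underlying space $\C^v$ over the preprojective algebra $\Pi$ of $Q$. We need the following standard count.

\begin{lem}\label{cocycles}
Let $D$ and $C$ be $\Pi$-modules on $\C^\beta$ and $\C^\alpha$. The $\Pi$-module structures on $\C^\beta\oplus\C^\alpha$ with submodule $D$ and quotient $C$ form a vector space of dimension
$$\alpha\cdot\beta-(\alpha,\beta)+\dim\Hom_\Pi(D,C).$$
\end{lem}
\begin{proof}
They form the kernel of the linear map
$$\bigoplus_{a\in\overline{Q}}\Hom(C_{t(a)},D_{h(a)})\to\bigoplus_{i\in I}\Hom(C_i,D_i)$$
given by the off-diagonal block of $\mu$. The source has dimension $2\alpha\cdot\beta-(\alpha,\beta)$ and the target has dimension $\alpha\cdot\beta$. Under the trace pairing, the kernel of the transposed map is $\Hom_\Pi(D,C)$.
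\end{proof}

\subsection{Stability}
Let $\chi\in\mathbb{R}^I$. We call a module $V$ \emph{$\chi$-positive} if $\chi\cdot\dv C\geq0$ for every quotient $C$ of $V$. This is an open condition on $V$, since Grassmannians are projective. We call $V$ \emph{$\chi$-semistable} if moreover $\chi\cdot\dv V=0$. For integral $\chi$, a point $V\in T^*R$ is $\chi$-semistable iff $f(V)\neq0$ for some $f\in\C[T^*R]^{m\chi}$ with $m>0$, \cite{Kin94}.

\section{Semi-invariants on coisotropic subvarieties}
In this section we prove the commutative statement behind all our results: on suitable coisotropic subvarieties of $\mu^{-1}(0)$ one can always take $m=1$.

\subsection{Modules with given composition factors}
Let $S=\bigoplus_j S_j^{k_j}$ be a semi-simple $\Pi$-module of dimension vector $v$, where the $S_j$ are pairwise non-isomorphic simple modules and all $k_j>0$. Put
$$p(S)=\sum_j p(\dv S_j).$$
Multiplicities are not counted. The space $\Ext^1_\Pi(S_j,S_j)$ is the kernel of $d\mu$ at $S_j$ modulo the tangent space to the orbit; it is symplectic of dimension $2p(\dv S_j)$. In particular each term of the sum is non-negative, so
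\begin{equation}\label{subadditive}
p(S'\oplus S'')\leq p(S')+p(S'').
\end{equation}

Let $\Lambda_S\subseteq\mu^{-1}(0)$ be the set of modules with semi-simplification $S$. These sets are the fibres of the quotient map $\pi:\mu^{-1}(0)\to\mu^{-1}(0)/\!/G$. For $V\in T^*R$ let $E_V$ be the space of values at $V$ of the Hamiltonian vector fields of $G$-invariant polynomials. The next two lemmas are essentially known, see \cite{Mar08} and \cite{CB03}; we include short proofs.

\begin{lem}\label{rank}
For $V\in\Lambda_S$ the restriction of $\omega$ to $E_V$ has rank at least $2p(S)$.
\end{lem}
\begin{proof}
The Poisson bracket of two invariants is invariant, hence constant on $\Lambda_S$. So we may take $V=S$. For $c\in\C\overline{Q}$ let $X_c$ be the Hamiltonian vector field of the function $\tr c$. Its components are cyclic derivatives of $c$, so it is compatible with direct sums, and
$$\omega(X_c(S),X_{c'}(S))=\sum_jk_j\,\omega(X_c(S_j),X_{c'}(S_j)).$$
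It therefore suffices to show that $c\mapsto(X_c(S_j))_j$ maps onto $\bigoplus_j\Ext^1_\Pi(S_j,S_j)$.

An element orthogonal to the image is represented by a derivation $\xi:\Pi\to B=\prod_j\End_\C(S_j)$ all of whose values have total trace zero. The map $\Pi\to B$ is surjective; let $J$ be its kernel. Then $\xi(J)$ is a two-sided ideal of $B$ on which the total trace vanishes, so $\xi(J)=0$. Hence $\xi$ is a derivation of $B$. It is inner, so its class is zero.
\end{proof}

\begin{lem}\label{bound}
$\dim\Lambda_S\leq n(v)-p(S)$.
\end{lem}
\begin{proof}
The set $\Lambda_S$ is a finite union of sets $G\cdot F$, where $F$ consists of the block upper triangular points of $\mu^{-1}(0)$ with prescribed simple diagonal blocks. Tangent vectors to $F$ are strictly block upper triangular, so $\omega$ vanishes on them. Tangent vectors to $G$-orbits are orthogonal to $\Ker d\mu$. By generic smoothness, the tangent space to a component of $\Lambda_S$ at a general point $V$ is therefore isotropic. It is also orthogonal to $E_V$, because invariants are constant on $\Lambda_S$. By Lemma \ref{rank} it lies in a symplectic subspace of dimension $2n(v)-2p(S)$.
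\end{proof}

\begin{defin}
A \emph{full component} is an irreducible closed subset of some $\Lambda_S$ of dimension $n(v)-p(S)$. An irreducible closed subset $W\subseteq\mu^{-1}(0)$ is \emph{admissible} if, for general $V\in W$, the tangent space $T_VW$ is coisotropic in $T^*R$ and contains $E_V$.
\end{defin}

A full component is an irreducible component of $\Lambda_S$, so it is $G$-stable.

\begin{lem}\label{admissible}
A general point of an admissible set $W$ lies on a full component contained in $W$.
\end{lem}
\begin{proof}
Let $V\in W$ be general and let $S$ be its semi-simplification. A coisotropic subspace on which $\omega$ has rank $2r$ has dimension $n(v)+r$. Thus $\dim W\geq n(v)+p(S)$, by Lemma \ref{rank}.

There are finitely many possible types $(k_j,\dv S_j)_j$, so a dense subset of $\pi(W)$ consists of semi-simple modules of the same type as $S$. Simple modules of dimension vector $\beta$ depend on $2p(\beta)$ parameters. Hence $\dim\pi(W)\leq2p(S)$. It follows that every component of $W\cap\Lambda_S$ has dimension at least $n(v)-p(S)$. Now apply Lemma \ref{bound}.
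\end{proof}

\subsection{General presentations}
Let $\chi\in\Z^I$. Write $\chi=\sum_{a=1}^r\epsilon_{i_a}-\sum_{b=1}^s\epsilon_{j_b}$, where the $\epsilon_i$ are the coordinate vectors, and fix $N\geq\sum v_i$. Let $H$ be the vector space of $s\times r$ matrices whose $(b,a)$-entry is a linear combination of paths in $\overline{Q}$ from $i_a$ to $j_b$ of length at most $N$. For $u\in H$ and a $\Pi$-module $V$ we get a linear map
$$u_V:V^+\to V^-,\qquad V^+=\bigoplus_aV_{i_a},\quad V^-=\bigoplus_bV_{j_b}.$$
Note that $\dim V^+-\dim V^-=\chi\cdot\dv V$.

For $\varphi\in V^+$ let $D(\varphi)\subseteq V$ be the submodule generated by the $r$ components of $\varphi$. If $\dim V\leq N$, then
\begin{equation}\label{span}
\{u_V\varphi:u\in H\}=D(\varphi)^-.
\end{equation}

\begin{proposition}\label{schofield}
Let $Z\subseteq\Lambda_S$ be a full component which contains a $\chi$-positive module. Then $u_V$ is surjective for general $(u,V)\in H\times Z$.
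\end{proposition}
\begin{proof}
We use induction on $\sum v_i$, keeping $H$ fixed. The case $v=0$ is trivial. Suppose that $\Coker u_V$ has dimension $c>0$ for general $(u,V)$. Then $\Ker u_V$ has dimension $k=c+\chi\cdot v$, and $k>0$ because $\chi\cdot v\geq0$.

The triples $(u,V,\varphi)$ with $(u,V)\in H\times Z$, $u_V$ of maximal rank and $\varphi\in\Ker u_V$ form a vector bundle of rank $k$ over an open subset of $H\times Z$. Let $\K$ be the dense open subset on which $\dv D(\varphi)$ takes its generic value $\beta$. Then $\beta\neq0$. Put
$$\alpha=v-\beta,\qquad q=k-\chi\cdot\beta.$$
The map $(u,V,\varphi)\mapsto D(\varphi)$ is a $G$-equivariant morphism from $\K$ to a product of Grassmannians. The target is homogeneous of dimension $\alpha\cdot\beta$, with connected stabilizers. So the fibre $\K_0$ over $\C^\beta\subseteq\C^v$ is irreducible, $G\cdot\K_0=\K$, and
\begin{equation}\label{dimK}
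\dim\K_0=\dim H+\dim Z+k-\alpha\cdot\beta.
\end{equation}
For a point of $\K_0$ write $D=D(\varphi)$ and $C=V/D$. These are modules on $\C^\beta$ and $\C^\alpha$.

\smallskip\noindent
\emph{Step 1. At each point of $\K_0$ we have $\dim\Coker u_C=c$ and $\dim\Hom_\Pi(D,C)\leq q$.}

For all $u'\in H$ the vector $u'_V\varphi$ lies in the image of $u_V$; otherwise $u_V+tu'_V$ would have larger rank than $u_V$ for small $t\neq0$. By (\ref{span}) the image of $u_V$ contains $D^-$. Hence $\Coker u_C=\Coker u_V$, and
$$\dim\Ker u_C=c+\chi\cdot\alpha=q.$$
Since $\varphi$ generates $D$ and $u_D\varphi=0$, the map $f\mapsto f(\varphi)$ embeds $\Hom_\Pi(D,C)$ in $\Ker u_C$.

\smallskip\noindent
\emph{Step 2. The pairs $(D,C)$ coming from $\K_0$ are dense in a product $Z'\times Z''$ of full components.}

Let $\Y$ be the closure of the image of $\K_0$ in $Z$. A non-empty fibre of $\K_0\to\Y$ is open in the variety
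\begin{equation}\label{fibre}
\{(u,\varphi)\in H\times D^+:\varphi\text{ generates }D,\ u_D\varphi=0\}.
\end{equation}
By (\ref{span}) this is a vector bundle of rank $\dim H-\dim D^-$ over an open subset of $D^+$, so it has dimension $\dim H+\chi\cdot\beta$. With (\ref{dimK}) we get
$$\dim\Y=\dim Z+q-\alpha\cdot\beta.$$

Consider the morphism $\rho:V\mapsto(D,C)$ on $\Y$. As $\Y$ is irreducible, $\rho$ takes values in a single product $\Lambda_{S'}\times\Lambda_{S''}$ with $S'\oplus S''\cong S$. By Lemma \ref{cocycles} and Step 1, its general fibre has dimension at most $\alpha\cdot\beta-(\alpha,\beta)+q$. Using (\ref{n}) and (\ref{subadditive}) we obtain
\begin{align*}
\dim\overline{\rho(\Y)}&\geq n(v)-p(S)-2\alpha\cdot\beta+(\alpha,\beta)\\
&=n(\beta)+n(\alpha)-p(S)\\
&\geq\bigl(n(\beta)-p(S')\bigr)+\bigl(n(\alpha)-p(S'')\bigr).
\end{align*}
Let $Z'$ and $Z''$ be the closures of the two projections of $\rho(\Y)$. By Lemma \ref{bound} both must be full, and $\overline{\rho(\Y)}=Z'\times Z''$.

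\smallskip\noindent
\emph{Step 3. The pairs $(u,C)$ coming from $\K_0$ are dense in $H\times Z''$.}

Let $\J\to Z'$ be the family of the varieties (\ref{fibre}), for $D\in Z'$. It is a vector bundle over a non-empty open subset of $Z'\times(\C^\beta)^+$, so it is irreducible and dominates $Z'$. For the same reason $\J\times_{Z'}\Y$ is irreducible. It contains $\K_0$ as the non-empty open subset where $u_V$ has maximal rank. By Step 2 the map
$$\J\times_{Z'}\Y\to\J\times_{Z'}(Z'\times Z'')=\J\times Z''$$
is dominant, and so is its restriction to $\K_0$. Finally, $\J\to H$ is dominant, since $\K_0$ and $\K$ have the same image in $H$. This proves Step 3.

\smallskip
By Steps 1 and 3, $u_C$ is not surjective for general $(u,C)\in H\times Z''$. On the other hand $G\cdot\K_0$ dominates $Z$, so $V$ is $\chi$-positive at some point of $\K_0$. Its quotient $C\in Z''$ is then $\chi$-positive. Since $Z''$ is full and $\sum\alpha_i<\sum v_i$, this contradicts the induction hypothesis.
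\end{proof}

\begin{thm}\label{classical}
Let $\chi\in\Z^I$ and let $W\subseteq\mu^{-1}(0)$ be admissible. If $W$ contains a $\chi$-semistable point, then some element of $\C[T^*R]^\chi$ does not vanish identically on $W$.
\end{thm}
\begin{proof}
A general point of $W$ is $\chi$-semistable, and by Lemma \ref{admissible} it lies on a full component $Z\subseteq W$. By Proposition \ref{schofield}, $u_V$ is surjective for some $u\in H$ and $V\in Z$. As $\chi\cdot v=0$, it is bijective. The polynomial $V\mapsto\det u_V$ belongs to $\C[T^*R]^\chi$.
\end{proof}

\begin{example}\label{skew}
The following well-known example shows that a hypothesis on $W$ is needed. Let $Q$ have three arrows from a vertex $1$ to a vertex $2$, and take $v=(3,3)$ and $\chi=(1,-1)$. Let $V$ be given by a basis $x_1,x_2,x_3$ of the skew-symmetric matrices, with the reverse arrows acting by zero. The images of a line under the $x_a$ span a plane, and the images of a plane span $\C^3$, so $V$ is $\chi$-semistable. But $\C[R]^\chi$ is spanned by the coefficients of $\det(\sum t_ax_a)$, and these all vanish at $V$.
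\end{example}

\section{Equivariant $\D$-modules}
We now quantize Theorem \ref{classical}. The quiver and the dimension vector remain arbitrary.

\subsection{Twisted equivariance}
Let $\D$ be the algebra of differential operators on $R$ with its Bernstein filtration, so that $\gr\D=\C[T^*R]$. For $x\in\g$ let $x_R$ be the vector field by which $x$ acts on $\C[R]$, and put
$$\Phi(x)=x_R+\tfrac12\tr(x|_{R^*}).$$
For $\lambda\in\C^I$ let $\Cat_\lambda$ be the category of finitely generated $\D$-modules $M$ with a compatible algebraic $G$-action whose differential is $\Phi-\lambda$. Every $\D$-submodule of such an $M$ is $G$-stable. The characteristic variety $\SSu(M)$ lies in $\mu^{-1}(0)$. We say that $M$ is \emph{$\chi$-unstable} if $\SSu(M)$ has no $\chi$-semistable point.

The object
$$P_\lambda=\D/\D\{\Phi(x)-\lambda(x):x\in\g\}$$
satisfies $\Hom(P_\lambda,M)=M^G$, so it is projective. For $\chi\in\Z^I$, twisting the $G$-action by $-\chi$ gives an equivalence
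$$\Cat_\lambda\to\Cat_{\lambda+\chi},\quad M\mapsto M\langle\chi\rangle,\qquad\text{with}\quad M\langle\chi\rangle^G=M^\chi.$$
It does not change characteristic varieties.

\subsection{Saturation}
\begin{thm}\label{saturation}
Let $M\in\Cat_\lambda$ be generated by $M^G$ and let $\chi\in\Z^I$. Then $M/\D M^\chi$ is $\chi$-unstable. In particular, $M^\chi\neq0$ whenever $\SSu(M)$ contains a $\chi$-semistable point.
\end{thm}
\begin{proof}
The module $M/\D M^\chi$ is a quotient of a finite sum of copies of $\D/L$, where
$$L=\D\{\Phi(x)-\lambda(x):x\in\g\}+\D\cdot\D^\chi.$$
So it is enough to show that no irreducible component $W$ of the zero set of $\gr L$ contains a $\chi$-semistable point.

Since $G$ is reductive, $\gr\D^\chi=\C[T^*R]^\chi$ and $\gr\D^G=\C[T^*R]^G$. Thus $W\subseteq\mu^{-1}(0)$, and every element of $\C[T^*R]^\chi$ vanishes on $W$. By Gabber's theorem, \cite{Gab81}, $W$ is coisotropic.

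The left ideal $L$ is stable under right multiplication by $\D^G$, because $\D^G$ commutes with $\Phi(\g)$ and $\D^\chi\D^G\subseteq\D^\chi$. Hence $[\D^G,L]\subseteq L$, and $\gr L$ is stable under the derivations $\{f,\cdot\}$, for $f\in\C[T^*R]^G$. In characteristic zero a derivation which preserves an ideal preserves its minimal primes, \cite{Sei67}. So these vector fields are tangent to $W$. Therefore $W$ is admissible, and Theorem \ref{classical} finishes the proof.
\end{proof}

\section{Localization}
Here we deduce that localization survives dominant shifts.

\subsection{Quantized quiver varieties}\label{setting}
In this section and the next we assume that $v_\infty=1$ for some vertex $\infty$. A framing $w$ is encoded by $w_i$ arrows between $i$ and $\infty$, so this covers all framed quiver varieties, \cite{CB01}. All parameters $\lambda,\chi,\theta$ are taken orthogonal to $v$. The scalars then act trivially on our modules, and $G$ may be replaced by $G/\C^*$.

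A \emph{chamber} $\Ch$ is a connected component of the complement, in the real space $v^\perp$, of the hyperplanes $\alpha^\perp$, where $\alpha\leq v$ is a positive root with $\alpha_\infty=0$. Fix $\Ch$ and an integral $\theta\in\Ch$. The $\theta$-semistable locus of $\mu^{-1}(0)$ depends only on $\Ch$, and its quotient $X$ is a smooth symplectic variety, which we assume non-empty. Since the inequalities defining semistability are closed, a $\theta$-semistable module is $\chi$-semistable for all $\chi\in\overline{\Ch}$. Put $\Ch_\Z=\overline{\Ch}\cap\Z^I$.

Quantum Hamiltonian reduction gives a microlocal sheaf of algebras $\A_\lambda$ on $X$; let $A_\lambda=\Gamma(\A_\lambda)$. (Our $\lambda$ differs from the parameter of \cite{BL21} by the shift built into $\Phi$.) We use two standard facts, for which see \cite[Section 2]{BL21} and \cite{BPW16}:
\begin{enumerate}
\item[(1)] Hamiltonian reduction identifies $\Coh(\A_\lambda)$ with the Serre quotient of $\Cat_\lambda$ by the $\theta$-unstable modules. It sends $P_\lambda$ to $\A_\lambda$.
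\item[(2)] The functor $\Gamma=\Hom(\A_\lambda,\cdot)$ is the degree zero part of a cohomological functor $H^\bullet$, computed by a finite \v{C}ech complex, and $H^i(\A_\lambda)=0$ for $i>0$.
\end{enumerate}
By (1), twisting descends to an equivalence $\M\mapsto\M\langle\chi\rangle$ from $\Coh(\A_\lambda)$ to $\Coh(\A_{\lambda+\chi})$. It quantizes the tensor product with the line bundle attached to $\chi$.

\subsection{Dominant shifts}
\begin{lem}\label{generator}
Localization holds at $\lambda$ iff every object of $\Coh(\A_\lambda)$ is a quotient of a finite sum of copies of $\A_\lambda$.
\end{lem}
\begin{proof}
Necessity is clear. Conversely, given $\M_0$, choose exact sequences
$$0\to\M_{j+1}\to\A_\lambda^{m_j}\to\M_j\to0,\qquad j\geq0.$$
By (2), $H^1(\M_0)\cong H^{1+j}(\M_j)$, and this vanishes for large $j$. So $\Gamma$ is exact. Thus $\A_\lambda$ is a projective generator of a noetherian category, and $\Gamma$ is an equivalence.
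\end{proof}

\begin{thm}\label{main}
Let $\chi\in\Ch_\Z$.

\textbf{i)} For every $\lambda$, the quantized line bundle $\A_\lambda\langle\chi\rangle$ is generated over $\A_{\lambda+\chi}$ by finitely many global sections.

\textbf{ii)} If localization holds at $\lambda$, then it holds at $\lambda+\chi$. In particular $A_\lambda$ and $A_{\lambda+\chi}$ are then Morita equivalent.
\end{thm}
\begin{proof}
The submodule $\D P_\lambda^\chi$ of $P_\lambda$ is generated by finitely many elements of $P_\lambda^\chi$. These define a morphism
\begin{equation}\label{surjection}
P_{\lambda+\chi}^m\to P_\lambda\langle\chi\rangle
\end{equation}
in $\Cat_{\lambda+\chi}$. Its cokernel is $\chi$-unstable by Theorem \ref{saturation}, hence $\theta$-unstable. By (1) this gives \textbf{i)}.

If localization holds at $\lambda$, then every object of $\Coh(\A_{\lambda+\chi})$ is a quotient of a finite sum of copies of $\A_\lambda\langle\chi\rangle$. Now \textbf{ii)} follows from \textbf{i)} and Lemma \ref{generator}.
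\end{proof}

The proof uses only that every $\chi$-unstable object of $\Cat_\lambda$ is $\theta$-unstable. So the theorem holds for all integral $\chi$ with this property, whether or not they lie in $\overline{\Ch}$.

\section{Translation functors}
We turn to parameters at which localization may fail. We keep the setting of Section \ref{setting} and assume that $\mu:T^*R\to(\g/\C)^*$ is flat. This holds, for instance, if $\Pi$ has a simple module of dimension vector $v$, \cite{CB01}.

Under this assumption $X\to\mu^{-1}(0)/\!/G$ is a symplectic resolution and $A_\lambda=P_\lambda^G$, \cite[Section 2]{BL21}. Moreover $p(v)\geq p(\alpha)+p(v-\alpha)$ for $0<\alpha<v$, by \cite[Theorem 1.1]{CB01}. In other words,
\begin{equation}\label{flat}
(\alpha,v-\alpha)\leq-1\qquad\text{for }0<\alpha<v.
\end{equation}

\subsection{Dominant parameters}
Call $\lambda$ \emph{dominant} if $\RE\lambda\in\overline{\Ch}$. Every parameter is dominant for some chamber.

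For a cocharacter $\xi$ of $G$, let $\kappa(\xi)$ be half the sum of the absolute values of its weights on $R$, minus the sum of its positive weights on $\g$. The vanishing theorem of McGerty and Nevins, \cite[Theorems 1.1 and 1.2]{MN16}, implies the following in our conventions. Let $\theta'$ be integral and suppose that some $\theta'$-unstable object of $\Cat_\lambda$ has a non-zero invariant. Then there is a cocharacter $\xi$ with
\begin{equation}\label{MN}
\theta'(\xi)>0\qquad\text{and}\qquad-\lambda(\xi)\in\kappa(\xi)+\Z_{\geq0}.
\end{equation}
(To see the signs, let $\C^*$ act with weight one on the coordinates of $\C^m$. The delta module is unstable for $\theta'>0$, and it has invariants iff $-\lambda\in m/2+\Z_{\geq0}$.)

\begin{lem}\label{exact}
Let $\lambda$ be dominant. Then $M^G=0$ for every $\theta$-unstable $M\in\Cat_\lambda$. Consequently $\Gamma(\M)=M^G$ whenever $\M$ is the image of $M\in\Cat_\lambda$, and $\Gamma$ is exact.
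\end{lem}
\begin{proof}
Let a cocharacter $\xi$ have weights $r_1>\dots>r_l$ on $\C^v$, with multiplicity vectors $\gamma_1,\dots,\gamma_l$. Put $\alpha_j=\gamma_1+\dots+\gamma_j$. By (\ref{flat}),
\begin{align*}
\kappa(\xi)&=-\tfrac12\sum_{j<k}(r_j-r_k)(\gamma_j,\gamma_k)\\
&=-\tfrac12\sum_{j<l}(r_j-r_{j+1})(\alpha_j,v-\alpha_j)\ \geq\ \tfrac12(r_1-r_l).
\end{align*}
Choose a rational $\eta\in\Ch$ with $\sum_i|\eta_i-\RE\lambda_i|\,v_i\leq\frac12$. As $\eta$ and $\lambda$ are orthogonal to $v$, we get $|\eta(\xi)-\RE\lambda(\xi)|\leq\kappa(\xi)$ for all $\xi$. Hence (\ref{MN}) is impossible when $\theta'$ is a positive integral multiple of $\eta$. Since $\theta$ and $\theta'$ have the same unstable modules, the first claim follows.

Thus the projective object $P_\lambda$ has no non-zero maps to unstable modules. So morphisms out of it do not change on passing to the Serre quotient.
\end{proof}

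\subsection{Translation towards the walls}
For integral $\chi$, the space $P_\lambda^\chi$ is an $A_{\lambda+\chi}$-$A_\lambda$-bimodule. As in \cite{BPW16, BL21}, it defines a translation functor
$$T_\lambda^{\lambda+\chi}=P_\lambda^\chi\otimes_{A_\lambda}(\ ):\mmod(A_\lambda)\to\mmod(A_{\lambda+\chi}).$$

\begin{thm}\label{translation}
Let $\lambda$ be dominant, let $\chi\in\Ch_\Z$ and put $\nu=\lambda+\chi$.

\textbf{i)} There are an integer $m$ and an idempotent $e\in\operatorname{Mat}_m(A_\nu)$ such that $A_\lambda\cong e\operatorname{Mat}_m(A_\nu)e$ and $T_\nu^\lambda N\cong eN^m$, naturally in $N$. In particular $T_\nu^\lambda$ is an exact Serre quotient functor. It induces a bijection between the simple $A_\nu$-modules that it does not annihilate and the simple $A_\lambda$-modules.

\textbf{ii)} We have $T_\nu^\lambda T_\lambda^\nu\cong\operatorname{Id}$, and $T_\nu^\lambda\,\Gamma(\M\langle\chi\rangle)\cong\Gamma(\M)$ naturally in $\M\in\Coh(\A_\lambda)$.

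\textbf{iii)} If $A_\lambda$ has finite global dimension, then localization holds at $\lambda$ and at $\nu$, and $T_\nu^\lambda$ is an equivalence. In particular $A_\nu$ has finite global dimension.
\end{thm}
\begin{proof}
\textbf{i)}. The object $P_\lambda/\D P_\lambda^\chi$ of $\Cat_\lambda$ is generated by an invariant, and it is $\theta$-unstable by Theorem \ref{saturation}. By Lemma \ref{exact} it is zero. So (\ref{surjection}) is surjective, and it splits because its target is projective. Thus $P_\lambda\langle\chi\rangle\cong P_\nu^me$ for an idempotent $e\in\operatorname{Mat}_m(A_\nu)$. Taking endomorphisms gives the formula for $A_\lambda$. For $M\in\Cat_\nu$ we get
\begin{equation}\label{corner}
M^{-\chi}=\Hom(P_\lambda\langle\chi\rangle,M)\cong e(M^G)^m.
\end{equation}
With $M=P_\nu$ this identifies the bimodule $P_\nu^{-\chi}$ with $eA_\nu^m$, which gives the formula for $T_\nu^\lambda$. The remaining assertions are general properties of truncation by an idempotent.

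\textbf{ii)}. By (\ref{corner}), $T_\nu^\lambda(M^G)\cong M^{-\chi}$ for all $M\in\Cat_\nu$. Taking $M=P_\lambda\langle\chi\rangle$ gives the first isomorphism. The second follows from Lemma \ref{exact}, since $\lambda$ and $\nu$ are both dominant.

\textbf{iii)}. By \cite[Theorem 1.1]{MN14}, finiteness of the global dimension implies that the derived functor $R\Gamma$ is an equivalence at $\lambda$. As $\Gamma$ is exact, localization holds at $\lambda$. It holds at $\nu$ by Theorem \ref{main}, and $T_\nu^\lambda$ is an equivalence by \textbf{ii)}.
\end{proof}

The second isomorphism in \textbf{ii)} is the quiver counterpart of the geometric description of translation to a wall in \cite[Section 6]{BK15}.

\begin{cor}\label{finite}
In each coset of the lattice $\Z^I\cap v^\perp$, the dominant parameters $\lambda$ for which $A_\lambda$ has finite global dimension form a finite union of translates of the monoid $\Ch_\Z$. All the corresponding algebras are Morita equivalent.
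\end{cor}
\begin{proof}
The cone $\overline{\Ch}$ is rational polyhedral and has interior points in $v^\perp$. So $\Ch_\Z$ is finitely generated, and the dominant parameters of the coset lie in a single translate of $\Ch_\Z$. By Theorem \ref{translation} \textbf{iii)}, our set is a translate of an ideal of this monoid, and such ideals are finitely generated. Localization holds at each point of the set, and the categories $\Coh(\A_\lambda)$ within one coset are equivalent.
\end{proof}

\section{$K$-types of simple modules}
Finally we apply Theorem \ref{saturation} to the decomposition of a simple module under a reductive group. We no longer assume flatness, nor the existence of the vertex $\infty$.

For a subset $\Sigma$ of a lattice, its \emph{asymptotic cone} $\As(\Sigma)$ is the set of limits $\lim t_k\sigma_k$ with $\sigma_k\in\Sigma$ and $t_k\to0^+$. Say that $\Sigma$ is \emph{saturated at infinity} if $\As(\Sigma)$ is a convex rational polyhedral cone and $\Sigma+\eta\subseteq\Sigma$ for every lattice point $\eta\in\As(\Sigma)$. For non-empty $\Sigma$ no lattice point outside $\As(\Sigma)$ can have the latter property.

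\subsection{$\D$-modules}
\begin{proposition}\label{types}
Let $M\in\Cat_\lambda$ be simple. The set of highest weights of the irreducible $G$-submodules of $M$ is saturated at infinity.
\end{proposition}
\begin{proof}
We first treat the set $\Sigma=\{\chi\in\Z^I:M^\chi\neq0\}$, assuming that it is non-empty. Choose a $G$-stable good filtration on $M$. Then $(\gr M)^{[G,G]}$ is a finitely generated $\Z^I$-graded module over the finitely generated algebra $(\C[T^*R]/\operatorname{Ann}\gr M)^{[G,G]}$. It has a finite filtration whose subquotients are shifts of graded integral quotients of this algebra. Hence $\Sigma=\bigcup_j(\chi_j+\Sigma_j)$, where each $\Sigma_j$ is a finitely generated monoid of weights of semi-invariants that do not vanish identically on $\SSu(M)$. It follows that $\As(\Sigma)$ is the union of the cones spanned by the $\Sigma_j$.

Let $\eta\in\As(\Sigma)$ be a lattice point. A positive multiple of $\eta$ lies in some $\Sigma_j$, so $\SSu(M)$ has an $\eta$-semistable point. For $\chi\in\Sigma$ the simple module $M\langle\chi\rangle$ is generated by its invariants. By Theorem \ref{saturation}, $\chi+\eta\in\Sigma$. Iterating, we see that the sum of two lattice points of $\As(\Sigma)$ lies in $\As(\Sigma)$. So this finite union of rational polyhedral cones is convex, and $\Sigma$ is saturated at infinity.

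To include all highest weights, attach to each vertex $i$ a chain
$$\C^{v_i}\to\C^{v_i-1}\to\dots\to\C^1.$$
Let $F$ be the algebra of polynomial functions of the new arrows. Then $M\otimes F$ is a simple twisted equivariant $\D$-module for the enlarged quiver. Consider the subspace of $F$ on which, for all $i$ and $k<v_i$, the group $\GL_k$ of the $i$-th chain acts by $\det^{-a_{i,k}}$. By the Cauchy formula it is zero unless all $a_{i,k}\geq0$. In that case it is the irreducible $G$-module with highest weight $(\sum_ka_{i,k}\varpi_k)_{i\in I}$, where the $\varpi_k$ are the fundamental weights. Thus a linear isomorphism of lattices identifies the set $\Sigma$ for $M\otimes F$ with the set of highest weights of $M$.
\end{proof}

\subsection{Harish-Chandra modules}
Let $K=\prod_i\GL(V_i)$ and $\mathfrak{l}=\bigoplus_j\gl(W_j)$, where each $W_j$ is a direct sum of copies of the $V_i$. The pairs $(\gl_{p+q},\GL_p\times\GL_q)$ and $(\gl_n\oplus\gl_n,\GL_n)$, which belong to the real groups $U(p,q)$ and $\GL_n(\C)$, are of this form. So is $\gl_n$ together with any Levi subgroup.

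\begin{thm}\label{HC}
Let $N$ be a simple $(\mathfrak{l},K)$-module, possibly with infinite $K$-multiplicities. The set of highest weights of the $K$-types of $N$ is saturated at infinity.
\end{thm}
\begin{proof}
Let $R$ be the space of chains of linear maps
$$W_j\to\C^{w_j-1}\to\dots\to\C^1,\qquad w_j=\dim W_j,$$
one for each $j$. It is a representation space of a quiver, with group $G=G'\times K$, where $G'$ belongs to the new vertices. By the Dixmier-Quillen lemma $N$ has a central character; let $U$ be the corresponding central reduction of $\operatorname{U}(\mathfrak{l})$.

We use the realization of $U$ as a quantized quiver variety of type $A$, see \cite{BB81, Los12}. For a suitable character $\lambda'$ of $\g'=\operatorname{Lie}G'$, put
$$P=\D/\D\{\Phi(x)-\lambda'(x):x\in\g'\}.$$
Then the quantum comoment map of $\mathfrak{l}$, shifted by a character, induces an isomorphism $U\cong P^{G'}$.

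The module $P\otimes_UN$, with $K$ acting diagonally, lies in $\Cat_\lambda$ for some $\lambda$. Its $G'$-invariants are $N$, and they generate it. Let $M$ be a simple quotient. Then $M^{G'}$ is a non-zero quotient of $N$, so $M^{G'}=N$. Hence the set $\Sigma_N$ of $K$-types of $N$ is the intersection of the set $\Sigma_M$ of $G$-types of $M$ with the rational subspace $E$ of weights trivial on $G'$.

By Proposition \ref{types}, $\Sigma_N$ is stable under adding the lattice points of the convex rational polyhedral cone $\As(\Sigma_M)\cap E$. Therefore this cone is contained in $\As(\Sigma_N)$. The opposite inclusion is clear.
\end{proof}

\end{document}
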